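\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\e}{\mathfrak e}
\newcommand{\od}{\mathfrak o}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{The optimal bound for the center of a supersymmetric Killing structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Killing vector fields and the parallel spinors of a pseudo-Riemannian spin manifold generate a Lie superalgebra of vector fields on the graded manifold of its spinor bundle. The curvature terms in this algebra form a graded ideal, called the center. We show that the center is always finite dimensional and that it vanishes in all degrees above $\frac78r$, where $r$ is the rank of the spinor bundle. No assumption on signature or holonomy is needed. Products of a $G_2$ manifold with a flat space attain the bound in every dimension $D\geq8$. In Riemannian signature we also give a higher order correction of the odd generators that removes the center.
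\end{abstract}

\maketitle

\section*{Introduction}

On flat superspace the supersymmetry algebra is an algebra of vector fields. In \cite{K1} Klinker carried this picture over to a curved spin manifold $M$ with spinor bundle $S$. Building on \cite{ACDS}, he works on the graded manifold $(M,\Gamma\Lambda S)$, where each Killing vector field defines an even field and each parallel spinor an odd one. In general the curvature prevents these fields from closing under the bracket. The additional terms form an ideal, the center, and the whole algebra is called a supersymmetric Killing structure (SSKS). The first order operators in the odd fields were also studied by Papadopoulos \cite{Pap}, who asks when they are differentials. Extensions to spinor connections with torsion are found in \cite{K2,K3}.

The main theorem of \cite[Section 5]{K1} says that the center consists of two types of elements, which arise from the curvature by a recursion. It gives no bound for this recursion. Finiteness is obtained in \cite{K1} for holonomy $SU(n)$ and $Spin(7)$, for a list of Brinkmann spaces and for some special products, while the center is described there as infinite in general.

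Every step of the recursion raises the degree in $\Lambda S$. So the recursion does stop, at the latest at the rank $r$ of $S$, and the center is always finite dimensional. This much is an easy observation. The real problem is to find the degree $\ell$ at which it stops. A question of the same kind, for powers of an odd derivation built from arbitrary vector fields, underlies Dzhumadil'daev's $N$-commutators \cite{Dz}. We know of no earlier result on $\ell$ beyond the examples just mentioned.

We prove that
\[
\ell\leq\min\{r-N,\tfrac78r\}
\]
for every $M$, where $N$ is the number of independent parallel spinors. The proof uses no classification of holonomy algebras. We then show that both bounds are attained in every dimension $D\geq8$ and in every signature, with the possible exception of $(2,6)$ and $(6,2)$. For complex spinors the maximal length is therefore exactly $7\cdot2^{[D/2]-3}$. The examples rest on Bryant's local theory of $G_2$ metrics \cite{Br}. Finally we show that in Riemannian signature the center can be removed, however long it is, without changing the even fields or the leading terms of the odd fields.

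\section{Supersymmetric Killing structures}

\subsection{Even and odd fields}

Let $M$ be a connected pseudo-Riemannian spin manifold of dimension $D$ with Levi-Civita connection $\nabla$ and curvature $R$. Let $S$ be a spinor bundle with a charge conjugation $C$, i.e.\ a parallel nondegenerate spin-invariant bilinear form. As in \cite{K1} we assume that the bracket defined by $g(\{\phi,\psi\},\eta)=2C(\phi,\eta\cdot\psi)$ is symmetric. All bundles are complexified. Then $S$ is a sum of irreducible complex Clifford bundles, and its rank $r$ is a multiple of $2^{[D/2]}$. This covers the complex and the real special graded manifolds of \cite{K1}. (A factor $i$ in the Clifford multiplication, as is sometimes needed for real spinors, only rescales the fields $Q_\phi$ below.)

A {\sc field} of degree $k$ is a graded derivation of $\Gamma\Lambda S$ that raises the exterior degree by $k$. We often omit the sign $\wedge$ in $\Lambda S$. Let $\K_0$ be the space of Killing vector fields, $\K_1$ the space of parallel spinors and $N=\dim\K_1$. For $X\in\K_0$ let $\e(X)$ be the spinorial Lie derivative, extended to $\Gamma\Lambda S$. For $\phi\in\K_1$ put
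\[
\od(\phi)=\phi\rfloor+Q_\phi,\qquad Q_\phi=\sum\nolimits_i(e^i\cdot\phi)\wedge\nabla_{e_i},
\]
where $\phi\rfloor$ is contraction with $C(\phi,\cdot)$ and $\{e_i\},\{e^i\}$ are dual frames. In \cite{K1} the field $Q_\phi$ is called $\imath(\phi)$. From \cite[Sections 1--3]{K1} we take the relations
\begin{equation}\label{basic}
\begin{gathered}
{}[\e(X),\e(Y)]=\e([X,Y]),\qquad [\e(X),\phi\rfloor]=(\e(X)\phi)\rfloor,\qquad [\e(X),Q_\phi]=Q_{\e(X)\phi},\\
[\phi\rfloor,\psi\rfloor]=0,\qquad [\phi\rfloor,Q_\psi]=\tfrac12\e(\{\phi,\psi\}).
\end{gathered}
\end{equation}
Here $\e(X)\phi\in\K_1$. The vector field $\{\phi,\psi\}$ is parallel, and $\e(V)=\nabla_V$ for parallel $V$.

\subsection{The center and its length}

\begin{definition}
Let $\q_1=\{Q_\phi\mid\phi\in\K_1\}$ and $\q_{k+1}=[\q_1,\q_k]$. The {\sc center} is $\Z=\bigoplus_{k\geq2}\q_k$. The {\sc length} $\ell$ is the largest $k$ with $\q_k\neq0$, and $\ell=0$ if $N=0$.
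\end{definition}

The fields in $\q_k$ have degree $k$, and $[\q_k,\q_l]\subset\q_{k+l}$ by the Jacobi identity.

\begin{theorem}\label{main}
\begin{enumerate}[leftmargin=2.5em]
\item[(1)] The Lie superalgebra generated by $\e(\K_0)$ and $\od(\K_1)$ is the supersymmetric Killing structure $\e(\K_0)\oplus\Z\oplus\od(\K_1)$, and
\[
\ell\leq\min\{r-N,\tfrac78r\}.
\]
In particular $\Z$ is nilpotent and $\dim\Z\leq N^2+\dots+N^\ell$.
\item[(2)] Let $D\geq8$, and fix a signature other than $(2,6)$ and $(6,2)$ and a spinor module of dimension $r$. There is a real analytic manifold $M=M_7\times\RR^{D-7}$ of this signature with
\[
\ell=r-N=\tfrac78r.
\]
\end{enumerate}
\end{theorem}

Part (1) is proved in Section \ref{upper} and part (2) in Section \ref{sharp}.

\subsection{The commutator formula}

For $t\in\mathfrak{so}(TM)$ let $\delta_t$ be the derivation of $\Lambda S$ that extends the spin representation. Put $\nabla_{\omega\otimes X}=\omega\wedge\nabla_X$ and $\delta_{\omega\otimes t}=\omega\wedge\delta_t$. A {\sc pair} $(v,A)$ of degree $k$ consists of
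\[
v\in\Gamma(\Lambda^kS\otimes TM)\quad\text{and}\quad A\in\Gamma(\Lambda^kS\otimes\mathfrak{so}(TM)),
\]
and it represents the field $\nabla_v+\delta_A$. These are the two types of elements of \cite{K1}, and we call $v$ the v-like and $A$ the s-like part. If $v\neq0$ the field is nonzero, because it acts nontrivially on $C^\infty(M)$. We write $v(\eta)=g(v,\eta)\in\Lambda^kS$. On $\Lambda S$-valued tensors $\nabla$ is the covariant derivative, and $\delta$ acts on the factor $\Lambda S$ only.

\begin{lemma}
The bracket of the fields represented by $(u,B)$ and $(v,A)$, of degrees $l$ and $k$, is represented by $(v',A')$, where $\varepsilon=(-1)^{kl}$ and
\begin{equation}\label{br}
\begin{aligned}
v'&=\nabla_uv+\delta_Bv-\varepsilon(\nabla_vu+\delta_Au),\\
A'&=\nabla_uA+\delta_BA-\varepsilon(\nabla_vB+\delta_AB)+[B,A]+R(u,v).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Use frames $\{e_i\}$ of $TM$ and $\{t_a\}$ of $\mathfrak{so}(TM)$ that are parallel at the point in question. At this point $[\nabla_{e_i},\nabla_{e_j}]=\delta_{R(e_i,e_j)}$, $[\nabla_{e_i},\delta_{t_a}]=0$ and $[\delta_{t_a},\delta_{t_b}]=\delta_{[t_a,t_b]}$. These give the last two terms of $A'$. All other terms come from the action of each field on the coefficients of the other.
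\end{proof}

The field $Q_\phi$ is represented by $(u_\phi,0)$ with the parallel section $u_\phi(\eta)=\eta\cdot\phi$. If $t$ annihilates $\phi$, then
\begin{equation}\label{rot}
\delta_t\,u_\phi(\eta)=u_\phi(t\eta).
\end{equation}

\section{The upper bound}\label{upper}

\subsection{The subbundle that carries the center}

Let $\h\subset\mathfrak{so}(TM)$ be the bundle of holonomy algebras. It annihilates $\K_1$. Consider the parallel subbundles
\[
\mathcal T=\operatorname{span}(\h\,TM)\subset TM,\qquad \mathcal U=\operatorname{span}(\mathcal T\cdot\K_1)\subset S.
\]

\begin{proposition}\label{carrier}
For $k\geq2$ each element of $\q_k$ is represented by a pair with $v\in\Gamma(\Lambda^k\mathcal U\otimes TM)$ and $A\in\Gamma(\Lambda^k\mathcal U\otimes\h)$.
\end{proposition}

\begin{proof}
With $u=u_\phi$, formula \eqref{br} gives
\[
[Q_\phi,Q_\psi]=(0,R(u,u_\psi)),\qquad [Q_\phi,(v,A)]=(\nabla_uv-\varepsilon\delta_Au,\ \nabla_uA+R(u,v)).
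\]
The bundle $\mathcal T^\perp$ consists of the vectors annihilated by $\h$, so it is locally spanned by parallel vector fields $V$. For these $R(V,\cdot)=0$. Moreover $\nabla_V$ is the Lie derivative along a Killing field. Hence it commutes with $\nabla$ and annihilates $R$ and all $u_\phi$, and so it annihilates every pair produced by the recursion.

The one-forms $\nabla v$, $\nabla A$ and $R(\cdot,X)$ therefore vanish on $\mathcal T^\perp$, i.e.\ they are dual to vectors in $\mathcal T$. Contracting them with $u$ contributes a factor in $\mathcal T\cdot\phi\subset\mathcal U$. By \eqref{rot} the same is true for $\delta_Au$. Since $\mathcal U$ and $\h$ are parallel and $R$ takes its values in $\h$, the claim follows by induction on $k$.
\end{proof}

\subsection{A dimension estimate}

It remains to bound the rank of $\mathcal U$. This is a problem of linear algebra.

\begin{proposition}\label{estimate}
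Let $V$ be a complex vector space with a nondegenerate symmetric form. Let $S$ be an $r$-dimensional module over its Clifford algebra with a nondegenerate $\mathfrak{so}(V)$-invariant bilinear form $C$. Let $\h\subset\mathfrak{so}(V)$ annihilate the subspace $W\subset S$, and put $U=\operatorname{span}(\h V\cdot W)$. Then
\[
C(U,W)=0,\qquad \dim U\leq r-\dim W,\qquad \dim U\leq\tfrac78r.
\]
\end{proposition}

\begin{proof}
For $t\in\h$ and $\phi\in W$ we have $(tX)\cdot\phi=t(X\cdot\phi)$. By invariance of $C$ the space $U^\perp=\{\psi\mid C(U,\psi)=0\}$ contains $W$. This gives the first two statements.

For the third we may assume that there is a nonzero $t\in\h$. We claim that there is a semisimple $H\in\mathfrak{so}(V)$, $H\neq0$, with real eigenvalues and
\begin{equation}\label{pos}
W\subset S_{\geq0}.
\end{equation}
Here subscripts denote sums of eigenspaces of $H$. If $t$ is nilpotent, complete it to an $\mathfrak{sl}_2$-triple with $[H,t]=2t$ by the Jacobson--Morozov theorem. The kernel of $t$ on $S$ is then spanned by highest weight vectors, whose weights are nonnegative. Otherwise write the semisimple part of $t$ as $H_1+iH_2$, with $H_1,H_2$ commuting, semisimple and with real eigenvalues. Both annihilate the kernel of $t$, and we let $H$ be a nonzero one of them.

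Rescale $H$ so that its eigenvalues on $V$ are $\pm\lambda_j$ with $1=\lambda_1\geq\lambda_2\geq\dots\geq0$, together with one further $0$ if $\dim V$ is odd. The eigenvalues on $S$ are distributed like
\[
\mu=\tfrac12\sum\nolimits_j\sigma_j\lambda_j
\]
with independent uniform signs $\sigma_j$. For example $\dim S_{\geq\tau}=r\,\PP(\mu\geq\tau)$. We have $V_\lambda\cdot S_a\subset S_{\lambda+a}$, and $C(S_a,S_b)=0$ unless $a+b=0$. Let $k=\dim V_1=\dim V_{-1}$.

Let $\tau\in(\frac12,1]$ be such that no $\lambda_j$ lies in $[\tau,1)$. Put $W'=W\cap S_{\geq\tau}$ and $d=\dim W/W'$. For $\psi\in S_{\geq\tau}$ the number $C(X\cdot\phi,\psi)$ vanishes in two cases:
\begin{itemize}[leftmargin=2em]
\item $X\in V_{>-\tau}$ and $\phi\in W$, by \eqref{pos};
\item $X\in V_{-1}$ and $\phi\in W'$, because $2\tau>1$.
\end{itemize}
Since $V=V_{-1}\oplus V_{>-\tau}$, the space $U^\perp\cap S_{\geq\tau}$ has codimension at most $kd$ in $S_{\geq\tau}$. By \eqref{pos} it also contains $S_{>1}$. Finally $W\subset U^\perp$ yields $\dim U^\perp\geq\dim(U^\perp\cap S_{\geq\tau})+d$. Hence
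\begin{equation}\label{two}
\dim U^\perp\geq\dim S_{\geq\tau}-(k-1)d\qquad\text{and}\qquad \dim U^\perp\geq\dim S_{>1}+d.
\end{equation}
We distinguish three cases.

1.\ {\it $k=1$ and $\lambda_2>0$.} Take $\tau=\frac12(1+\lambda_2)$. We have $\mu\geq\tau$ whenever $\sigma_1=\sigma_2=1$ and the remaining sum is nonnegative. This has probability at least $\frac18$, and the first inequality in \eqref{two} gives $\dim U^\perp\geq\frac r8$.

2.\ {\it $k=1$ and all other $\lambda_j$ vanish.} Then $S=S_{1/2}\oplus S_{-1/2}$ and $U\subset V_{-1}\cdot W+S_{1/2}$. So $\dim U\leq\dim W+\frac r2$. Adding $\dim U\leq r-\dim W$ gives $\dim U\leq\frac34r$.

3.\ {\it $k\geq2$.} Take $\tau=1$ and add the inequalities \eqref{two} with weights $\frac1k$ and $\frac{k-1}k$. This eliminates $d$ and leaves
\[
\dim U^\perp\geq r\big(\PP(\mu>1)+\tfrac1k\PP(\mu=1)\big).
\]
The right hand side is at least $\frac r8$ by Lemma \ref{signs} in the appendix.
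\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Proposition \ref{estimate}, applied to one fibre, gives $\operatorname{rank}\mathcal U\leq\min\{r-N,\frac78r\}$. By Proposition \ref{carrier} we have $\q_k=0$ for $k>\max\{1,\operatorname{rank}\mathcal U\}$. This proves the bound if $\Z\neq0$. If $\Z=0$, then $\ell\leq1$, and the bound on $\Z$ is vacuous; see Remark \ref{trivial} for this degenerate case. The estimate for $\dim\Z$ follows from $\dim\q_k\leq N^k$.

For $\phi\in\K_1$ the contraction $\phi\rfloor$ commutes with $\nabla_X$ and with $\delta_t$ for $t\in\h$. It annihilates $\mathcal U$ by Proposition \ref{estimate}. So it commutes with $\Z$ by Proposition \ref{carrier}. Together with \eqref{basic} this yields
\[
[\od(\phi),\od(\psi)]=\e(\{\phi,\psi\})+[Q_\phi,Q_\psi],\qquad [\od(\phi),Z]=[Q_\phi,Z]\quad(Z\in\Z),
\]
and $[\e(\K_0),\q_k]\subset\q_k$. Hence the generated algebra is $\e(\K_0)+\Z+\od(\K_1)$, and $\Z$ is an ideal in it. The sum is direct by comparison of degrees.
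\end{proof}

\begin{remark}\label{trivial}
The inequality in Theorem \ref{main}\,(1) is to be read as a bound for the degrees that occur in the center: $\q_k=0$ whenever $k\geq2$ and $k>\min\{r-N,\frac78r\}$. For flat space, for instance, $N=r$ and $\Z=0$, while of course $\q_1\neq0$.
\end{remark}

\section{SSKS on $G_2$ manifolds}\label{sharp}

Let $M=M_7\times\RR^{D-7}$, where $M_7$ is a neighborhood of $0\in\RR^7$ with a torsion-free $G_2$-structure. We allow the compact and the split form of $G_2$ and both signs of the metric. So $M_7$ may have signature $(7,0)$, $(0,7)$, $(3,4)$ or $(4,3)$, and this accounts for all signatures in Theorem \ref{main}\,(2). From now on $T$ is the complexified tangent space of $M_7$ at $0$, and $\mathfrak g_2\subset\mathfrak{so}(T)$ is the complex Lie algebra.

Write $r=8n$. Since $D\geq8$, the number $n=2m$ is even. As a Clifford module for $T$ the fibre of $S$ is a sum of $n$ eight dimensional modules $\CC\phi_a\oplus T\cdot\phi_a$ with $G_2$-invariant spinors $\phi_a$. The $\phi_a$ extend to parallel spinors. The components of $u_{\phi_a}$ along the flat factor drop out of all brackets, as in the proof of Proposition \ref{carrier}, and we omit them. Our aim is a bracket of degree $7n$ with nonzero v-like part.

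\subsection{Jets of $G_2$-structures}

Let $\varphi_0$ be the standard three-form. Bryant \cite{Br} proved that the system $d\varphi=d{*}_\varphi\varphi=0$ is involutive. Cartan's test depends only on the complexified group, so this holds for both real forms. Prolongations of an involutive system are involutive \cite[Chapter VI]{BCGGG}, and the Cartan--K\"ahler theorem gives the following statement.

\begin{theorem}[Bryant]\label{bryant}
Let $k\geq1$ and let $\varphi$ be a three-form near $0\in\RR^7$ with $\varphi(0)=\varphi_0$. If the $(k-1)$-jets of $d\varphi$ and $d{*}_\varphi\varphi$ vanish at $0$, then $\varphi$ has the same $k$-jet at $0$ as a real analytic torsion-free $G_2$-structure.
\end{theorem}

\begin{definition}
A {\sc wave} $w=(\xi,\epsilon)$ is a basis of a totally isotropic plane in $T$ such that $F=\xi\wedge\epsilon$ lies in $\mathfrak g_2$. We regard $F$ as a two-form and as the endomorphism $F\eta=g(\epsilon,\eta)\xi-g(\xi,\eta)\epsilon$. We write $F\otimes F$ for the curvature tensor $(\eta,\zeta)\mapsto F(\eta,\zeta)F$ and put $w_j=\xi^{\otimes j}\otimes F\otimes F$.
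\end{definition}

We say that $(R,\nabla R,\dots,\nabla^jR)$ {\sc occurs} if it is the value at $0$ for some analytic torsion-free $\varphi$ with $\varphi(0)=\varphi_0$.

\begin{lemma}\label{realize}
If $(R,\dots,\nabla^jR)$ occurs, then it still occurs after a real multiple of $\operatorname{Re}w_j$ or $\operatorname{Im}w_j$ is added to $\nabla^jR$. Consequently:
\begin{enumerate}[leftmargin=2.5em]
\item[(1)] If a polynomial in $R,\dots,\nabla^jR$ vanishes on all occurring values, then so does its derivative with respect to $\nabla^jR$ in the direction $w_j$.
\item[(2)] If a polynomial in $R$ vanishes on all occurring values, then it vanishes on the complex span of the tensors $F\otimes F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=g(\xi,\cdot)^{j+2}$, a homogeneous polynomial on $\RR^7$. The symmetric endomorphism $f\,\epsilon\otimes\epsilon$ changes $\varphi_0$, $*\varphi_0$ and the metric to first order by
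\[
\chi=f\,\epsilon\wedge(\epsilon\rfloor\varphi_0),\qquad \chi'=f\,\epsilon\wedge(\epsilon\rfloor{*}\varphi_0),\qquad 2f\,\epsilon\otimes\epsilon.
\]
Since $F\in\mathfrak g_2$, we have $F\wedge\varphi_0=\pm{*}F$ and $F\wedge*\varphi_0=0$. Also $\epsilon\rfloor F=0$ and $\epsilon\wedge F=0$. So $d\chi$ is a multiple of $\epsilon\rfloor(F\wedge\varphi_0)=\pm{*}(\epsilon\wedge F)=0$, and $d\chi'$ is a multiple of $\epsilon\rfloor(F\wedge*\varphi_0)=0$.

Add a real multiple of $\operatorname{Re}\chi$ or $\operatorname{Im}\chi$ to the given $\varphi$. The result satisfies the hypothesis of Theorem \ref{bryant} with $k=j+2$. The $(j+1)$-jet of the metric is unchanged, and $\nabla^jR(0)$ changes by the $j$-th derivative of the linearized curvature. For $f\,\epsilon\otimes\epsilon$ this derivative is a nonzero real multiple of $w_j$. This proves the first claim, and (1) follows. For (2) start from the flat structure and apply the first claim repeatedly with $j=0$.
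\end{proof}

\subsection{Symbols}

By \eqref{br} and \eqref{rot} every iterated bracket of the $Q_{\phi_a}$ is represented by a pair whose entries are universal polynomials in $R,\nabla R,\dots$. We treat these tensors as independent variables.

\begin{definition}
Such a pair $(v,A)$ has {\sc order} $s\geq1$ if $A$ depends only on $R,\dots,\nabla^sR$ and $v$ only on $R,\dots,\nabla^{s-1}R$. Its {\sc symbol} $(\dot v,\dot A)$ at the wave $w$ consists of the derivative of $v$ with respect to $\nabla^{s-1}R$ in the direction $w_{s-1}$, and the derivative of $A$ with respect to $\nabla^sR$ in the direction $w_s$.
\end{definition}

\begin{lemma}\label{symbol}
Let $s\geq2$, let $(u,B)$ have order $s-1$ and let $(v,A)$ have order $s$. Then their bracket has order $s+1$ and symbol
\begin{equation}\label{sym}
\dot v'=u(\xi)\,\dot v-\varepsilon\,\delta_{\dot A}u,\qquad \dot A'=u(\xi)\,\dot A.
\end{equation}
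If $(v,A)$ is odd and of order $1$, then half its bracket with itself has order $2$ and symbol \eqref{sym} with $u=v$ and $\varepsilon=-1$.
\end{lemma}

\begin{proof}
In \eqref{br} the only terms of $v'$ that contain $\nabla^sR$ are $\nabla_uv$ and $-\varepsilon\delta_Au$. The only term of $A'$ that contains $\nabla^{s+1}R$ is $\nabla_uA$. By the chain rule $\nabla_u$ contributes the factor $u(\xi)$. In the second case $\frac12v'=\nabla_vv+\delta_Av$, and $\frac12A'$ equals $\nabla_vA$ up to terms free of $\nabla^2R$.
\end{proof}

\subsection{A bracket of degree fourteen}

We begin with two spinors. Put $Q_a=Q_{\phi_a}$, and let $\alpha=u_{\phi_1}$ and $\beta=u_{\phi_2}$. Define
\begin{gather*}
\mathcal R_a=\tfrac12[Q_a,Q_a],\qquad \mathcal Y_1=[\mathcal R_1,Q_2],\qquad \mathcal Y_2=[\mathcal R_2,Q_1],\\
\mathcal X=[\mathcal R_2,\mathcal Y_1],\qquad \mathcal Y=\tfrac12[\mathcal Y_2,[\mathcal Y_1,\mathcal Y_1]],\qquad \mathcal Z=[\mathcal X,\mathcal Y].
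\end{gather*}
The degrees of $\mathcal Y_1,\mathcal Y_2,\mathcal X,\mathcal Y,\mathcal Z$ are $3,3,5,9,14$. Their v-like parts are denoted by $y_1,y_2,x,y,z$. With $B_1=\frac12R(\alpha,\alpha)$ and $B_2=\frac12R(\beta,\beta)$ we get from \eqref{br}
\begin{equation}\label{yx}
\mathcal R_a=(0,B_a),\qquad \mathcal Y_1=(\delta_{B_1}\beta,-\nabla_\beta B_1),\qquad y_2=\delta_{B_2}\alpha,\qquad x=\delta_{B_2}y_1.
\end{equation}
So $\mathcal Y_1,\mathcal Y_2,\mathcal X$ have order $1$. By Lemma \ref{symbol}, $\mathcal Y$ has order $3$ and $\mathcal Z$ has order $4$.

Fix a wave and put $\omega=\alpha(\xi)\alpha(\epsilon)$. For $R=F\otimes F$ we have $B_1=\omega\otimes F$. So $\mathcal Y_1$ has the symbol $\big(\omega\,\delta_F\beta,\ -\omega\beta(\xi)\otimes F\big)$. Applying \eqref{sym} twice shows that the s-like symbol of $\mathcal Y$ is $-\Omega\otimes F$ with
\[
\Omega=\omega\,y_2(\xi)y_1(\xi)\beta(\xi),
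\]
and that
\begin{equation}\label{ydot}
\dot y(\eta)=\omega\Big(\delta_Fy_2(\eta)\,y_1(\xi)\beta(\xi)+y_2(\xi)\,\delta_Fy_1(\eta)\,\beta(\xi)+y_2(\xi)y_1(\xi)\,\delta_F\beta(\eta)\Big).
\end{equation}
Note that $\dot y$ depends on $R$ only. Since $\delta_F\omega=0$, we have $\dot y(\xi)=\delta_F\Omega$.

The forms of degree $14$ in $\alpha$ and $\beta$ span a line, which we identify with $\CC$. On this line $\mathfrak g_2$ acts trivially. Therefore
\begin{equation}\label{parts}
\delta_Fx(\eta)\,\Omega=-x(\eta)\,\delta_F\Omega=-x(\eta)\dot y(\xi).
\end{equation}
Put $\Theta_w(\eta,\zeta)=x(\eta)\dot y(\zeta)$. One more application of \eqref{sym} shows that the s-like symbol of $\mathcal Z$ is $-x(\xi)\Omega\otimes F$, and that
\begin{equation}\label{zdot}
\dot z(\eta)=x(\xi)\dot y(\eta)+\delta_Fx(\eta)\,\Omega=\Theta_w(\xi,\eta)-\Theta_w(\eta,\xi).
\end{equation}

We evaluate this at one particular curvature tensor. Let $f_0\in T$ be a unit vector. Its stabilizer in $\mathfrak g_2$ is $\mathfrak{sl}_3$, and $f_0^\perp$ is the sum of $\CC^3$ and its dual. Let $f_1,f_3,f_5$ be a basis of $\CC^3$ and $f_4,f_6,f_2$ the dual basis. Thus $g(f_i,f_{i+3})=1$ for indices modulo $6$, and all other products of $f_1,\dots,f_6$ vanish. Each $(f_i,f_{i+1})$ is a wave. The endomorphism $F_i=f_i\wedge f_{i+1}\in\mathfrak{sl}_3$ maps
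\[
f_{i+4}\mapsto f_i,\qquad f_{i+3}\mapsto-f_{i+1},
\]
and it annihilates the other basis vectors. Put
\[
R_*=F_1\otimes F_1+F_2\otimes F_2+F_4\otimes F_4,\qquad w_*=(\xi_*,\epsilon_*)=(f_1+f_5,\ f_6).
\]
Then $w_*$ is a wave, since $\xi_*\wedge\epsilon_*=F_5-F_6$. Let $\mathcal O$ be its orbit under the complex group $G_2$. This is an irreducible variety.

\begin{proposition}\label{fourteen}
For $R=R_*$ the following statements hold.
\begin{enumerate}[leftmargin=2.5em]
\item[(1)] The s-like symbol of $\mathcal Z$ vanishes at every wave, and $x(f_0)=0$.
\item[(2)] There is a wave $w\in\mathcal O$ at which both numbers $\Theta_w(\xi,f_2)\pm\Theta_w(f_2,\xi)$ are nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $a_i=\alpha(f_i)$, $b_i=\beta(f_i)$ and $c=a_1a_4+a_2a_5$. By \eqref{rot} and \eqref{yx},
\[
y_1(\eta)=a_1a_2\,\beta(F_1\eta)+a_2a_3\,\beta(F_2\eta)+a_4a_5\,\beta(F_4\eta),
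\]
and $y_2$ is obtained by exchanging $\alpha$ and $\beta$. Next, $x=\sum_{j=1,2,4}b_jb_{j+1}\,\delta_{F_j}y_1$. Here the action of $\delta_{F_j}$ on the factors $\beta(F_i\eta)$ is killed by $b_jb_{j+1}$. The remaining nonzero contributions are
\[
\delta_{F_4}(a_1a_2)=c,\qquad \delta_{F_4}(a_2a_3)=-a_3a_4,\qquad \delta_{F_1}(a_4a_5)=-c,\qquad \delta_{F_2}(a_4a_5)=a_3a_4.
\]
Hence
\begin{equation}\label{xform}
x(\eta)=b_4b_5\,c\,\beta(F_1\eta)-b_4b_5a_3a_4\,\beta(F_2\eta)+(b_2b_3a_3a_4-b_1b_2\,c)\,\beta(F_4\eta).
\end{equation}
In particular $x(f_0)=0$. For all arguments, $x$, $y_1$ and $y_2$ involve only $a_1,\dots,a_5$ and $b_1,\dots,b_5$. The product $x(\xi)y_2(\xi)y_1(\xi)$ has degree six in the $b_i$, so it vanishes. This proves (1).

Let $\partial_\xi$ be the odd derivation with $\partial_\xi\alpha(\eta)=0$ and $\partial_\xi\beta(\eta)=g(\xi,\eta)$. Modulo the ideal generated by $\alpha(\xi),\alpha(\epsilon),\beta(\xi)$ we have $\delta_F\equiv-\beta(\epsilon)\partial_\xi$. The last term of \eqref{ydot} is killed by $x(\xi)$, as we have just seen. With $\nu=\alpha(\xi)\alpha(\epsilon)\beta(\xi)\beta(\epsilon)$, formulas \eqref{ydot} and \eqref{parts} therefore give
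\[
\Theta_w(f_2,\xi)=\nu\,\kappa(\xi),\qquad \Theta_w(\xi,f_2)=\nu\,\kappa'(\xi),
\]
where
\begin{align*}
\kappa(\xi)&=y_1(\xi)\,y_2(\xi)\,\partial_\xi x(f_2),\\
\kappa'(\xi)&=x(\xi)\big(y_2(\xi)\,\partial_\xi y_1(f_2)-y_1(\xi)\,\partial_\xi y_2(f_2)\big).
\end{align*}
Both are multiples of $\theta=a_1\cdots a_5\,b_1\cdots b_5$, with coefficients polynomial in $\xi$.

We compute them at $\xi_*$. The maps $F_1,F_2,F_4$ send $\xi_*$ to $f_1,-f_3,-f_5$, and they send $f_2$ to $0,0,f_4$. Moreover $\partial_{\xi_*}=\partial/\partial b_2+\partial/\partial b_4$. So
\begin{align*}
y_1(\xi_*)&=a_1a_2b_1-a_2a_3b_3-a_4a_5b_5,& \partial_{\xi_*}y_1(f_2)&=a_4a_5,\\
y_2(\xi_*)&=b_1b_2a_1-b_2b_3a_3-b_4b_5a_5,& \partial_{\xi_*}y_2(f_2)&=b_5a_4,
\end{align*}
and
\[
\partial_{\xi_*}x(f_2)=a_3a_4(b_2b_3+b_3b_4)-c\,(b_1b_2-b_1b_4).
\]
By \eqref{xform} each monomial of $x(\xi_*)$ contains $b_5$ and one of $a_4,a_5$. Hence $\kappa'(\xi_*)=0$.

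Each monomial of $\partial_{\xi_*}x(f_2)$ contains $a_4$ or $a_5$, so the last term of $y_1(\xi_*)$ does not contribute to $\kappa$. The factor $b_5$ must then come from the last term of $y_2(\xi_*)$, which also uses up $b_4$ and $a_5$. Two monomials remain:
\begin{align*}
\kappa(\xi_*)&=(a_1a_2b_1-a_2a_3b_3)(-b_4b_5a_5)(a_3a_4b_2b_3-a_1a_4b_1b_2)\\
&=-a_1a_2b_1b_4b_5a_5a_3a_4b_2b_3-a_2a_3b_3b_4b_5a_5a_1a_4b_1b_2=2\theta.
\end{align*}
So $\kappa\pm\kappa'\neq0$ on a nonempty Zariski open subset of $\mathcal O$.

Finally, $\nu\theta\neq0$ if and only if $\xi,\epsilon,f_1,\dots,f_5$ is a basis of $T$, that is, if and only if $F(f_0,f_3)\neq0$. This linear form is nonzero on $\mathfrak g_2$, because $\mathfrak g_2f_0=f_0^\perp$. The elements $F$ that come from $\mathcal O$ span the simple algebra $\mathfrak g_2$. So $\nu\theta\neq0$ on a nonempty Zariski open subset of $\mathcal O$ as well. As $\mathcal O$ is irreducible, the two subsets meet.
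\end{proof}

\subsection{Brackets of maximal degree}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
For $1\leq i\leq m$ let $\mathcal X^{(i)}$ and $\mathcal Y^{(i)}$ be the above brackets for the spinors $\phi_{2i-1},\phi_{2i}$. Put
\[
\mathcal Z_1=[\mathcal X^{(1)},\mathcal Y^{(1)}],\qquad \mathcal Z_i=[\mathcal X^{(i)},[\mathcal Y^{(i)},\mathcal Z_{i-1}]].
\]
Then $\mathcal Z_m$ lies in $\q_{14m}=\q_{7n}$. Lemma \ref{symbol} applies at each step, because $\mathcal Z_1$ has order $4$ and the $\mathcal X^{(i)},\mathcal Y^{(i)}$ have order at most $3$. Suppose that the v-like part $z_m$ of $\mathcal Z_m$ vanishes at $0$ for all torsion-free $G_2$-structures.

Let $w$ and $w'$ be two waves. By Lemma \ref{realize}\,(1) the symbol $\dot z_m$ at $w$ vanishes on all occurring values. By \eqref{sym} it is linear in each of $y^{(2)},\dots,y^{(m)}$, with coefficients that depend on $R$ only. Now differentiate $\dot z_m$ a further $m-1$ times with respect to $\nabla^2R$ in the direction $w'_2$. Up to the factor $(m-1)!$ this replaces each $y^{(i)}$ by its symbol at $w'$. The result is a polynomial in $R$ alone. By Lemma \ref{realize}\,(1) it vanishes on all occurring values, and by Lemma \ref{realize}\,(2) it vanishes at $R_*$.

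At $R_*$ the s-like symbol of $\mathcal Z_1$ is zero by Proposition \ref{fourteen}\,(1). So each step in \eqref{sym} merely multiplies the v-like symbol by $u(\xi)$. We obtain
\begin{equation}\label{product}
\Theta_{w'}(\xi,\xi)^{m-1}\,\dot z(f_2)=0
\end{equation}
for all waves $w=(\xi,\epsilon)$ and $w'$, where $\dot z$ is taken at $w$.

Let $w'$ be the wave from Proposition \ref{fourteen}\,(2). The quadratic form $\eta\mapsto\Theta_{w'}(\eta,\eta)$ is nonzero, since its polarization is nonzero. It vanishes at $f_0$, so it is not a multiple of $g$. Hence it does not vanish identically on the null cone. The complex group $G_2$ is transitive on the nonzero null vectors, so the first factor in \eqref{product} is not identically zero for $w\in\mathcal O$. Neither is the second, by \eqref{zdot} and Proposition \ref{fourteen}\,(2). This contradicts the irreducibility of $\mathcal O$.

So there is an analytic torsion-free $G_2$-structure with $z_m\neq0$, and for it $\ell\geq7n$. On the other hand $N\geq n$, and part (1) gives $\ell\leq r-N\leq7n$. Thus $\ell=r-N=\frac78r$.
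\end{proof}

\section{Removing the center}

The definition of an SSKS in \cite[Section 3.1]{K1} allows other choices of the map $\od$. We now use this freedom. The conjugation in the proof is modelled on the passage to chiral coordinates in flat superspace \cite{WB}.

\begin{theorem}\label{remove}
Suppose that $C$ is nondegenerate on $\K_1$, which is always the case in Riemannian signature. Then there is a linear map $\tilde\od$ from $\K_1$ to the odd fields such that $\tilde\od(\phi)-\od(\phi)$ contains only terms of degree at least $3$, and
\[
[\e(X),\tilde\od(\phi)]=\tilde\od(\e(X)\phi),\qquad [\tilde\od(\phi),\tilde\od(\psi)]=\e(\{\phi,\psi\}).
\]
Thus $\e(\K_0)\oplus\tilde\od(\K_1)$ is a supersymmetric Killing structure with trivial center.
\end{theorem}

\begin{proof}
In Riemannian signature the holonomy representation on $S$ is completely reducible. So $C$ pairs its trivial part with itself, and this gives the remark on the hypothesis.

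Choose bases $\{\phi_a\}$ and $\{\vartheta^a\}$ of $\K_1$ with $C(\phi_b,\vartheta^a)=\delta^a_b$, and put
\[
P(\phi)=\phi\rfloor+\tfrac12\sum\nolimits_a\vartheta^a\wedge\nabla_{\{\phi,\phi_a\}},\qquad \Xi=\sum\nolimits_a\vartheta^a\wedge Q_{\phi_a}.
\]
The derivatives along parallel vector fields commute with each other and with the $\phi\rfloor$, and they annihilate the $\vartheta^a$. Hence $[P(\phi),P(\psi)]=\e(\{\phi,\psi\})$.

The tensor $\sum_a\vartheta^a\otimes\phi_a$ is $\K_0$-invariant, because $C$ is. By \eqref{basic} we get $[\e(X),P(\phi)]=P(\e(X)\phi)$ and $[\e(X),\Xi]=0$. The field $\Xi$ has degree $2$, so it is nilpotent, and $\exp\Xi$ is an automorphism of $\Gamma\Lambda S$ that commutes with $\e(\K_0)$. Therefore
\[
\tilde\od(\phi)=\exp(-\Xi)\,P(\phi)\,\exp\Xi
\]
satisfies the two relations. Again by \eqref{basic},
\[
[\phi\rfloor,\Xi]=Q_\phi-\tfrac12\sum\nolimits_a\vartheta^a\wedge\nabla_{\{\phi,\phi_a\}}.
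\]
Up to terms of degree at least $3$ we thus have $\tilde\od(\phi)=P(\phi)+[\phi\rfloor,\Xi]=\od(\phi)$.
\end{proof}

\section{Further remarks}

\begin{itemize}[leftmargin=2em]
\item {\it The two types of elements.} One may enlarge $\Z$ by admitting separately all elements that arise from the tensor operations in \cite[Section 5]{K1}. These tensors are contractions of covariant derivatives of $R$, so each of their slots vanishes on $\mathcal T^\perp$. The bound of Theorem \ref{main}\,(1) therefore holds for this larger space as well.

\item {\it Products.} In our examples the curved factor is always seven dimensional, while $\ell$ grows exponentially with $D$. So the length cannot be bounded in terms of the holonomy algebra alone, although the center of each single manifold is finite dimensional.

\item {\it What remains open.} We do not claim that the bound is attained for $D\leq7$ or in the signatures $(2,6)$ and $(6,2)$. The extremal metrics are local, and we do not know whether complete ones exist. We also do not know whether Theorem \ref{remove} holds when $C$ is degenerate on $\K_1$.
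\end{itemize}

\appendix

\section{An inequality for random signs}

\begin{lemma}\label{signs}
Let $k\geq2$ and $\mu'=\frac12(\sigma_1+\dots+\sigma_k)$ with independent uniform signs $\sigma_i$. Let $\mu''$ be a symmetric random variable independent of $\mu'$, and put $\mu=\mu'+\mu''$. Then
\[
\PP(\mu>1)+\tfrac1k\,\PP(\mu=1)\geq\tfrac18.
\]
\end{lemma}

\begin{proof}
The function $G(t)=\PP(\mu'+t>1)+\frac1k\PP(\mu'+t=1)$ is nonnegative and nondecreasing. By the symmetry of $\mu''$ it is enough to show that $G(t)+G(-t)\geq\frac14$ for $t\geq0$.

Put $p_j=\binom{2j}{j+1}4^{-j}$. We have $p_1=\frac14$ and
\[
\frac{p_{j+1}}{p_j}=\frac{2j^2+3j+1}{2j^2+4j}\leq1,
\]
so $p_j\leq\frac14$ for all $j\geq1$.

Let $k=2j$. Then $\PP(\mu'=1)=p_j$ and $\PP(\mu'=0)=\frac{j+1}{j}p_j\leq\frac12$. For $t>0$ we get $G(t)\geq\PP(\mu'\geq1)\geq\frac14$. For $t=0$ we get
\[
G(0)=\tfrac12-\tfrac{j+1}{2j}\,p_j-\tfrac{2j-1}{2j}\,p_j=\tfrac12-\tfrac32p_j\geq\tfrac18.
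\]

Let $k=2j+1$. Then $\PP(\mu'=\frac12)=\frac{2j+1}{2j}p_j\leq\frac38$. For $t<\frac12$ we get $G(\pm t)\geq\PP(\mu'\geq\frac32)\geq\frac18$. For $t\geq\frac12$ we get
\[
G(t)\geq G(\tfrac12)=\tfrac12-\tfrac{2j}{2j+1}\,\PP(\mu'=\tfrac12)=\tfrac12-p_j\geq\tfrac14.\qedhere
\]
\end{proof}

\end{document}
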